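# Exact Energy Distributions for Energy Buffer Aided Wireless Powered Communication with General Harvesting Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An energy harvesting (EH) node stores i.i.d. amounts of energy in a buffer of size $K$ and aims to spend $M$ units per time slot. When it holds less, it either empties the buffer (best-effort policy) or waits (on-off policy). Morsi, Michalopoulos, and Schober found the limiting distribution of the stored energy for Gamma distributed harvests with integer shape parameter $m$. Their finite-buffer on-off solution also requires $K/M\in\{3,4,\dots\}$. We remove these restrictions. For an infinite buffer and any harvesting density, the on-off content is distributed as the best-effort content plus an independent uniform variable on $(0,M)$. For every finite $K>M$, we solve both policies by one absolutely convergent series. It applies to every square-integrable harvesting density and to the Gamma density with any real $m>0$, and every other density is reached as a limit in total variation. Exact outage probabilities follow. For large buffers, we also give sharp criteria for which policy is better and for whether the optimal $M$ lies below the mean harvest. The two criteria have different thresholds.

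## I. Introduction

A wireless powered node can transmit only with energy that it has already collected. Its outage probability is therefore governed by the limiting distribution of its stored energy. We determine this distribution for the two basic constant-power policies.

### A. Literature Review

The closest work is that of Morsi, Michalopoulos, and Schober [1]. For a general harvesting density, they derive integral equations for the limiting distribution. They solve these equations for a Nakagami-$m$ downlink (DL) with integer $m$. For the on-off policy with a finite buffer, they assume $K=lM$ with integer $l\ge3$, and they treat other buffer sizes approximately. The on-off policy with exponential harvests was studied in [2], and relaying systems with infinite buffers in [3].

As noted in [1], the best-effort buffer is a version of Moran's dam, which was solved for Erlang input in [4], [5]. With infinite capacity it is a Lindley process, whose transform is classical for every input law [6]. With finite capacity it is a random walk with two reflecting barriers, which is dual to a two-sided exit problem [7]. That problem has been studied by Wiener–Hopf methods [8] and by series of iterated overshoot kernels; see [9, Sec. 5] and the references there. These results do not describe the on-off buffer, which is not reflected at its lower boundary.

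### B. Motivation and Contribution

The method of [1] needs a density that is a polynomial times an exponential. This excludes non-integer Nakagami parameters, Rician fading, and lognormal shadowing. Our contributions are as follows.

- For an infinite buffer, we reduce the on-off policy exactly to the best-effort policy, for every harvesting density (Theorem 1).
- For every finite $K>M$, we obtain the limiting distribution of both policies for general harvesting densities, with no moment assumption (Theorem 2). This is the main result.
- We evaluate the ingredients of these formulas for every real Nakagami parameter (Corollaries 1 and 2).
- We derive exact outage probabilities (Proposition 1), and we locate, for large buffers, the transitions that [1] observed numerically (Theorem 3).

The series in Theorem 2 is a Fredholm expansion built from ratios of Wiener–Hopf factors. This idea comes from the Geronimo–Case–Borodin–Okounkov determinant identity and its Wiener–Hopf version by Basor and Chen [10]. We do not use that identity itself. What is added here is the treatment of the two policies' boundary rules, a proof that the determinant never vanishes, and the resulting formula for the distribution.

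Section II sets up the model. Sections III and IV treat infinite and finite buffers. Section V analyzes outage, Section VI gives an example, and Section VII concludes. The longer proofs are in the appendices.

*Notation:* $\mathrm j=\sqrt{-1}$ and $[x]^+=\max(x,0)$. The Laplace transform of a measure $\mu$ is $\hat\mu(s)=\int e^{-sx}\mu(dx)$, and the same notation is used for densities and random variables. $W_k$ is the $k$th branch of the Lambert function. Complex powers and logarithms are principal. Vertical lines are oriented upwards.

## II. System Model

### A. Energy Storage Model

The harvests $X(i)\ge0$ are i.i.d. with density $f$, distribution function $F$, and mean $\bar X\le\infty$. For $0<M<K\le\infty$, the stored energy obeys

$$B(i+1)=\min\{B(i)-P(B(i))+X(i),\,K\},\tag{1}$$

where $P(x)=\min(x,M)$ for the best-effort (BE) policy and $P(x)=M\mathbb 1_{x>M}$ for the on-off (OO) policy. Hardware imperfections are absorbed into $M$ and $f$ as in [1]. We write $B$ for the steady-state content, $G$ for its distribution function, and $g$ for its density on $(0,K)$. Put $L=K-M$ and

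$$w(s)=1\quad\text{(BE)},\qquad w(s)=\frac{1-e^{-sM}}{sM}\quad\text{(OO)}.$$

### B. Balance Equations

Let $Y=B-P(B)$ and $V=Y+X$, with $X$ an independent harvest. Then $\min(V,K)$ is distributed as $B$. Energy shortage and overflow are described by

$$A(s)=\begin{cases}\int_0^Me^{s(M-x)}G(x)\,dx&\text{(BE)},\\ M\int_0^Me^{s(M-x)}g(x)\,dx&\text{(OO)},\end{cases}\qquad D(s)=\int_0^\infty e^{-sx}\,\mathbb P(V>K+x)\,dx.\tag{2}$$

In particular, $A(0)=M-\mathbb E[P(B)]$ and $D(0)=\bar X-\mathbb E[P(B)]$. Splitting expectations at $B=M$ and at $V=K$ gives

$$\hat Y=e^{sM}\hat B-swA,\qquad \hat B=\hat V+se^{-sK}D,\qquad \hat V=\hat f\,\hat Y.\tag{3}$$

With $h(s)=e^{sM}\hat f(s)$, it follows that

$$(1-h)\hat Y=s\,(e^{-sL}D-wA).\tag{4}$$

These identities hold for $\Re s>0$, and also for $\Re s=0$ if $\bar X<\infty$. For $K=\infty$, the terms containing $D$ are absent.

### C. Wiener–Hopf Factors

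Assume $F(M)>0$ and let $S_n=\sum_{i=1}^n(X(i)-M)$. Let $h_+$ be the density of the first positive value of this walk, and $h_-$ the density of the absolute value of its first negative value. Either may be defective, and $h_-$ is supported on $[0,M]$. The Wiener–Hopf and Spitzer–Baxter identities [6, Ch. VIII] state that $1-h=\varphi_+\varphi_-$ for $\Re s>0$, where

$$\varphi_-(s)=1-\int_0^Me^{sy}h_-(y)\,dy,\qquad \varphi_+(s)=1-\hat h_+(s)=\exp\Big(-\sum_{n\ge1}\frac1n\,\mathbb E[e^{-sS_n};S_n>0]\Big).$$

The entire function $\varphi_-$ has exactly one real zero $s_0$, which is simple and nonnegative. By the strict triangle inequality, it has no other zero in $\Re s\le s_0$. By the Riemann–Lebesgue lemma, it tends to $1$ at infinity in every left half-plane. Hence

$$s_*:=\inf\{\Re s:\varphi_-(s)=0,\ s\ne s_0\}>s_0.$$

Define

$$\Phi(s)=\Big(1-\frac{s_0}{s}\Big)\varphi_+(s),\qquad \Psi(s)=\frac{\varphi_-(s)}{s_0-s},\qquad\text{so that}\qquad h-1=s\,\Phi\Psi.\tag{5}$$

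The function $\Phi$ has no zero in $\Re s>s_0$. The function $\Psi$ is entire, has no zero in $\Re s<s_*$, and satisfies $s\Psi\to-1$ at infinity in every left half-plane. Neither depends on $K$ or on the policy.

## III. Infinite-Capacity Energy Buffer

### A. General EH Process

**Theorem 1.** Let $K=\infty$ and $\bar X<M$. Under both policies, $B(i)$ converges in total variation from every initial distribution. The limits satisfy

$$B_{\rm OO}\overset d=B_{\rm BE}+U,\tag{6}$$

where $U$ is uniform on $(0,M)$ and independent of $B_{\rm BE}$. Consequently,

$$g_{\rm OO}(x)=\frac{G_{\rm BE}(x)-G_{\rm BE}(x-M)}{M},\qquad \hat B=w\hat f\,\frac{\Phi(0)}{\Phi},\qquad A=\Phi(0)\Psi,\tag{7}$$

where the last two identities hold for both policies.

*Proof.* See Appendix A. ∎

The best-effort part is classical. For exponential harvests, (7) recovers the on-off density in [2].

### B. Gamma Distributed EH Process

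For a Nakagami-$m$ DL with real $m>0$, choose the energy unit so that $f(x)=x^{m-1}e^{-x}/\Gamma(m)$. Let $\delta=M/m$, let $\mathcal N=\{n\in\mathbb Z:-m/2<n\le m/2\}$, and put

$$\lambda_n=1+\frac1\delta W_0\big(-\delta e^{-\delta}e^{2\pi\mathrm jn/m}\big),\qquad n\in\mathcal N.$$

When $n=0$ and $\delta<1$, use $W_{-1}$ in place of $W_0$.

**Lemma 1.** For all $m,M>0$,

$$\Phi(s)=\prod_{n\in\mathcal N}\frac{s+\lambda_n}{s+1}\cdot\exp\Big(-\frac1\pi\int_1^\infty\frac{\vartheta(t)}{t+s}\,dt\Big).\tag{8}$$

Here $\vartheta=0$ for integer $m$. Otherwise, $\vartheta(t)=\operatorname{Arg}\big(1-e^{-tM-\mathrm j\pi m}(t-1)^{-m}\big)$.

Let $\nu$ be the complex measure whose atoms at the points $t=\lambda_n$, and whose density on $t>1$, are respectively

$$\frac{\lambda_n(1-\lambda_n)e^{\lambda_nM}}{m-M(1-\lambda_n)}\qquad\text{and}\qquad \frac{\sin\pi m}{\pi}\,\frac{t(t-1)^m}{|e^{-tM}-e^{\mathrm j\pi m}(t-1)^m|^2}.\tag{9}$$

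For $M=m$, the atom at $\lambda_0=0$ is $2/m$. For integer $m$, there is no density part. The values of $\Psi$ on the support of $\nu$ follow from (5) and (8) by continuity.

**Corollary 1.** For every real $m>0$, $M>m$, and $K=\infty$,

$$G_{\rm BE}(x)=1-\Phi(0)\int e^{-tx}\,\frac{\Psi(-t)}{t}\,\nu(dt),\qquad x>0,$$

and $g_{\rm OO}$ is given by (7).

Lemma 1 and Corollary 1 are proved in Appendix B.

## IV. Finite-Capacity Energy Buffer

### A. Existence of a Limiting Energy Distribution

Let $M<K<\infty$ and $F(M)<1$. Choose $\varepsilon>0$ with $\mathbb P(X>M+\varepsilon)>0$. A run of $\lceil K/\varepsilon\rceil$ such harvests fills the buffer from any state. Thus Doeblin's condition holds. There is a unique limiting distribution, and every invariant finite complex measure is a multiple of it.

If $F(M)=0$, the limiting distribution is the point mass at $K$. In the rest of this section we assume $0<F(M)<1$. A long run of small harvests then takes the content below $M$, so $A(0)>0$.

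### B. General EH Process

Fix $s_0<c_1<c_2<s_*$, and let $\mathcal C_2$ be the line $\Re u=c_2$. We distinguish two cases.

- **Case (a):** $f$ is square integrable, for example bounded. Then $\mathcal C_1$ is the line $\Re s=c_1$.
- **Case (b):** $f$ is the Gamma density of Section III-B, with any $m>0$. Then $\mathcal C_1$ is the polygonal path from $-\infty-\mathrm j$ through $c_1-\mathrm j$ and $c_1+\mathrm j$ to $-\infty+\mathrm j$.

The policy and the buffer size enter only through $R$, where

$$R(s)=e^{sL}\,\frac{w(s)\Psi(s)}{\Phi(s)},\qquad \omega_1(ds)=h(s)R(s)\frac{ds}{2\pi\mathrm j},\qquad \omega_2(du)=\frac{h(u)}{R(u)}\frac{du}{2\pi\mathrm j}.$$

For $\Re z<c_2$, define

$$\tau(z)=1+\sum_{n\ge1}\frac{(-1)^n}{(n!)^2}\int_{\mathcal C_2^n}\int_{\mathcal C_1^n}\Delta_n^2\prod_{k=1}^n\frac{s_k-z}{u_k-z}\,\omega_1(ds_k)\,\omega_2(du_k),\tag{10}$$

where $\Delta_n$ is the Cauchy determinant

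$$\Delta_n=\det\Big[\frac1{u_l-s_k}\Big]_{k,l=1}^n=\frac{\prod_{k<l}(u_l-u_k)(s_k-s_l)}{\prod_{k,l}(u_l-s_k)}.$$

For $\Re z<c_1$, define

$$T(z)=\int_{\Re s=c_1}\frac{\tau(s)}{s-z}\,\omega_1(ds).$$

**Theorem 2.** Let $0<F(M)<1$ and $M<K<\infty$. The following holds for both policies.

1. In cases (a) and (b), all the integrals and series above converge absolutely, and $T(0)\ne0$. With $\gamma=\Psi(0)/T(0)$ and $\Re z<c_1$,

$$\mathbb E[e^{-zB}]=\gamma\,e^{-zK}\frac{T(z)}{\Psi(z)},\qquad A(z)=\gamma\,\Psi(z)\tau(z),\qquad \mathbb P(B=K)=\gamma\int_{\Re s=c_1}\tau\,d\omega_1.\tag{11}$$

2. In these cases, fix $z$ and $K_0>M$. There is a constant $C$ such that, for all $K\ge K_0$ and all $n$, the $n$th term of (10) has modulus at most $\big(Ce^{-(c_2-c_1)K}\big)^n/n!$.

3. For any other density $f$, let $f_N$ be the normalization of $\min(f,N)$. The distributions given by (11) for $f_N$ converge to the limiting distribution for $f$, with total variation error $O(\|f-f_N\|_1)$.

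*Proof.* See Appendix C. ∎

Since $c_1>0$, (11) holds on the imaginary axis. It therefore gives the characteristic function of the stored energy.

### C. Gamma Distributed EH Process

**Corollary 2.** In case (b), $\Phi$ is given by (8). In (10), each integration over $\mathcal C_1$ may be carried out by setting $s_k=-t_k$ and replacing $\omega_1(ds_k)$ with

$$e^{-t_kK}\,w(-t_k)\,\Psi(-t_k)^2\,\nu(dt_k).$$

For integer $m$, the series ends at $n=m$, whatever the value of $K/M$.

*Proof.* By (5), $hR=e^{sK}w\Psi^2\chi$, where $\chi(s)=s/(e^{sM}-(1+s)^m)$. This product decays exponentially as $\Re s\to-\infty$ inside $\mathcal C_1$. For fixed $u_1,\dots,u_n$, the rest of the integrand is rational, with poles only on $\mathcal C_2$. We may therefore collapse $\mathcal C_1$ onto the poles and the cut of $\chi$, which produces $\nu$ as shown in Appendix B. For integer $m$, $\nu$ consists of $m$ atoms, and $\Delta_n=0$ when two of the $s_k$ coincide. ∎

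## V. Outage Probability and Average Throughput Analysis

Suppose the uplink (UL) is Nakagami faded with real parameter $m_{\rm UL}>0$. A slot in which energy $p$ is drawn from the buffer succeeds with probability

$$r(p)=\frac{\Gamma\big(m_{\rm UL},\,\xi/(p-P_{\rm C})\big)}{\Gamma(m_{\rm UL})}\quad(p>P_{\rm C}),\qquad r(p)=0\quad(p\le P_{\rm C}).$$

Here $P_{\rm C}\ge0$ is the circuit power, and $\xi>0$ is the constant $\rho\Gamma_{\rm thr}$ of [1]. The outage probability is $P_{\rm out}=1-\mathbb E[r(P(B))]$. The average throughput is the transmission rate times $1-P_{\rm out}$.

**Proposition 1.** Let $A$ be given by (7) or (11), and put $r_k=\int_0^Mr'(x)e^{2\pi\mathrm jkx/M}dx$. Then

$$P_{\rm out}^{\rm OO}=1-r(M)+\frac{r(M)}{M}A(0),\qquad P_{\rm out}^{\rm BE}=1-r(M)+\frac1M\sum_{k\in\mathbb Z}r_k\,A\Big(\frac{2\pi\mathrm jk}{M}\Big).$$

*Proof.* The on-off node is silent with probability $A(0)/M$. For the best-effort policy, $\mathbb E[r(P(B))]=r(M)-\int_0^Mr'G$. Apply Parseval's identity and (2). ∎

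We now optimize $M$ for a large buffer. Let $H$ have the density $h_-$ that corresponds to $M=\bar X$, and define

$$\kappa_{\rm OO}=\frac{r(\bar X)}{\bar X},\qquad \kappa_{\rm BE}=\frac{\mathbb E[r(\bar X)-r(\bar X-H)]}{\mathbb E[H]},\qquad \psi(y)=\frac{y}{1-e^{-y}},\quad\psi(0)=1.$$

The constant $\kappa$ is the outage cost per unit of missing energy. The function $\psi$ is the familiar boundary rate of doubly reflected Brownian motion [7].

**Theorem 3.** Let $f$ have unbounded support and finite variance $\sigma^2$. Assume $0<\bar Xr'(\bar X)<r(\bar X)$. For each policy, with its own $\kappa$, as $K\to\infty$,

$$\inf_{0<M<K}P_{\rm out}=1-r(\bar X)+\frac{\sigma^2}{2K}\min_{y\in\mathbb R}\big\{\kappa\psi(y)-r'(\bar X)y\big\}+o(1/K).$$

The minimizer $y_*$ is unique. Every choice of $M$ that attains the infimum up to $o(1/K)$ satisfies

$$M=\bar X+\frac{\sigma^2y_*}{2K}+o(1/K).$$

In particular, for all sufficiently large $K$:

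1. If $\kappa_{\rm BE}\ne\kappa_{\rm OO}$, the policy with the smaller $\kappa$ has the smaller optimized outage probability.
2. The optimal $M$ is below $\bar X$ if $\kappa>2r'(\bar X)$, and above $\bar X$ if $\kappa<2r'(\bar X)$.

*Proof.* See Appendix D. ∎

## VI. Numerical Example

Let both links be Rayleigh faded, with $P_{\rm C}=0$ and $\bar X=1$. Then $r(p)=e^{-\xi/p}$, and Theorem 3 applies for $\xi<1$. At $M=1$, (8) gives $\Phi=s/(s+1)$. Hence $\varphi_-=1-(e^s-1)/s$, and $H$ is uniform on $(0,1)$. With $E_1$ the exponential integral,

$$\kappa_{\rm OO}=e^{-\xi},\qquad\kappa_{\rm BE}=2\xi E_1(\xi),\qquad r'(1)=\xi e^{-\xi}.$$

The function $e^\xi E_1(\xi)=\int_0^\infty e^{-t}(\xi+t)^{-1}dt$ decreases in $\xi$, while $\xi e^\xi E_1(\xi)$ increases. Each condition below therefore has a single threshold.

| Statement for large $K$ | Condition | Threshold in $\xi$ | Limiting outage at threshold |
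|---|---|---|---|
| Optimal $M<\bar X$ for BE | $e^\xi E_1(\xi)>1$ | $\approx0.435$ | $\approx0.35$ |
| Optimal $M<\bar X$ for OO | $\xi<1/2$ | $0.5$ | $\approx0.39$ |
| BE is better than OO | $2\xi e^\xi E_1(\xi)<1$ | $\approx0.610$ | $\approx0.46$ |

In the numerical results of [1], superiority of the best-effort policy goes together with an optimal $M$ below $\bar X$. The table confirms this at low outage, but shows that the two properties are not equivalent. For outage probabilities between about $0.35$ and $0.46$, the best-effort policy is better although its optimal $M$ exceeds $\bar X$.

## VII. Conclusion

We determined the limiting energy distribution of both policies for general harvesting densities and every buffer size $K>M$. The finite-buffer solution is a transform formula and is in general an infinite series, so it is less elementary than the finite sums of [1] where those apply. For densities that are neither square integrable nor Gamma, it involves a further limit. The design criteria of Theorem 3 are asymptotic, and for a given small buffer the optimization should use Proposition 1.

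## Appendix A: Proof of Theorem 1 (Infinite-Size Buffer)

Under the best-effort policy, the content after transmission obeys Lindley's recursion $Y'=[Y+X-M]^+$. Since $\bar X<M$, it converges in total variation to the law with transform $\varphi_+(0)/\varphi_+$ [6, Chs. III, VIII, X]. Here $s_0=0$, so $\Phi=\varphi_+$ and $\hat B_{\rm BE}=\hat f\,\Phi(0)/\Phi$.

For $x\ge0$, an on-off transmission maps the uniform law on $(x,x+M]$ to the uniform law on $([x-M]^+,[x-M]^++M]$. This is clear for $x\ge M$. For $x<M$, the part $(x,M]$ stays in place and the part $(M,x+M]$ moves to $(0,x]$. One on-off step therefore maps the law of $B_{\rm BE}+U$ to the law of $[B_{\rm BE}-M]^++X+U$, which is the same law.

It remains to prove convergence. Under the on-off policy, $B(i)\bmod M$ is a random walk on a circle with absolutely continuous steps. It thus converges in total variation to the uniform law. At a large time, we can therefore couple the chain with a stationary copy so that their residues agree with probability close to one. From then on, give both copies the same harvests.

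On this event, both contents are positive and differ by a multiple of $M$. The difference is unchanged while both exceed $M$. If it is nonzero, it drops by $M$ whenever the smaller content is at most $M$. Since $\bar X<M$, the law of large numbers shows that such slots recur. The two copies therefore meet, which proves convergence and (6).

The first two identities in (7) follow from (6). The third follows from (3)–(5). ∎

## Appendix B: Proof of Lemma 1 and Corollary 1 (Gamma Distributed EH Process)

Here $h(s)=e^{sM}(1+s)^{-m}$. The identity $\Phi=(h-1)/(s\Psi)$ extends $\Phi$ analytically to $\mathbb C\setminus(-\infty,-1]$. We have $\Phi\to1$ uniformly at infinity. To the right of a line $\Re s=c>0$, this is the Riemann–Lebesgue lemma. To its left, $h\to0$ and $s\Psi\to-1$. The zeros of $\Phi$ are the zeros of $(h-1)/s$ in $\Re s\le s_0$.

### A. The Zeros

On $(-1,\infty)$, the convex function $\log h$ has the roots $0$ and $-\lambda_0$, counted with multiplicity. The larger is $s_0$, and we call the smaller $s_-$. The minimum is at $1+s=1/\delta$, so $\delta(1+s_-)\le1$. No nonreal root has $s_-\le\Re s\le s_0$, since there $|h(s)|<h(\Re s)\le1$.

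Consider the curve

$$s(\theta)=-1-\delta^{-1}W_0(-\delta e^{-\delta+\mathrm j\theta}),\qquad|\theta|\le\pi.$$

The power series of $W_0$ gives $|1+s(\theta)|\le1+s(0)=1+s_-$. The curve meets the cut only at $\theta=\pm\pi$. By continuity,

$$\log(1+s(\theta))-\delta s(\theta)=\mathrm j\theta,\qquad|\theta|<\pi.$$

Hence $\Re s(\theta)\le s_-$, and $h(s(\theta))=1$ exactly when $m\theta\in2\pi\mathbb Z$.

Conversely, let $h(s)=1$ with $\Re s<s_-$. Then $|1+s|=e^{\delta\Re s}<1+s_-$. So $v=-\delta(1+s)$ satisfies $|v|<1$ and $|ve^v|=\delta e^{-\delta}$. Since $ve^v$ is injective on the closed unit disc, $s$ lies on the curve.

The zeros of $\Phi$ in the cut plane are therefore the points $-\lambda_n$ with $|n|<m/2$. They are simple, because $h'$ vanishes only at $1/\delta-1$, where $h''\ne0$. They satisfy $|\Im\lambda_n|<1$, so the contour $\mathcal C_1$ of case (b) encloses them.

### B. The Factor $\Phi$

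For integer $m$, $\Phi$ is meromorphic with a single pole, of order $m$, at $-1$. For even $m$, it has the additional zero $s(\pi)=-\lambda_{m/2}$. Liouville's theorem gives (8).

For non-integer $m$, put $Q(s)=\Phi(s)\prod_{n}(s+1)/(s+\lambda_n)$. This function has no zeros in the cut plane. Its logarithm vanishes at infinity and grows at most logarithmically at $-1$. On the cut, $Q$ equals $1-h$ times a real, nonvanishing factor that tends to $1$ at $-\infty$. Also, $1-h$ is never real there. Thus $\Im\log Q(-t\pm\mathrm j0)=\pm\vartheta(t)$, and the real parts on the two sides agree. Cauchy's formula around the cut gives (8).

### C. Inversion

Let $\chi(s)=s/(e^{sM}-(1+s)^m)$. Its residues at $-\lambda_n$ are the atoms in (9). Its jump across the cut,

$$\frac{\chi(-t-\mathrm j0)-\chi(-t+\mathrm j0)}{2\pi\mathrm j},$$

is the density in (9). It is bounded near $-1$.

For $M>m$, (5) and (7) give $\hat B_{\rm BE}=\Phi(0)\chi\Psi=O(|s|^{-m})$. In the inversion integral

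$$G_{\rm BE}(x)=\frac1{2\pi\mathrm j}\int_{\Re s=c}e^{sx}\hat B_{\rm BE}(s)\frac{ds}{s},\qquad 0<c<s_*,$$

close the contour to the left. The pole at $0$ contributes $1$. The other poles and the cut give the integral in Corollary 1. ∎

## Appendix C: Proof of Theorem 2 (Finite-Size Buffer)

We turn (3) into two coupled equations, prove that their solution is unique up to scale, and solve them by Fredholm's formula. Let $d=1$ for BE and $d=2$ for OO.

### A. An Algebra of Transforms

Let $\mathcal M$ be the algebra of Laplace transforms, on $\mathcal C_2$, of complex Radon measures $\mu$ on $\mathbb R$ with $\int e^{-c_2x}|\mu|(dx)<\infty$. Let $\mathcal L$ be the ideal given by absolutely continuous measures. The subscripts $+$ and $-$ indicate support in $[0,\infty)$ and $(-\infty,0]$. Each $E\in\mathcal L$ splits uniquely as $[E]_++[E]_-$ with $[E]_\pm\in\mathcal L_\pm$.

Multiplication by $s$ is distributional differentiation, so it does not enlarge supports. Division by $s$ is integration from $-\infty$, so

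$$[E/s]_-=\big([E]_--[E]_-(0)\big)/s,\qquad E\in\mathcal L.\tag{12}$$

We have $h\in\mathcal L$ and $1/s,\,1/(s-s_0)\in\mathcal L_+$. Since $\hat h_+(c_2)<1$, geometric series show that $\Phi^{\pm1}$ and $(1-e^{-sM})^{\pm1}$ belong to $\mathcal M_+$.

Next,

$$\Psi(s)=\int_0^Mh_-(y)\,\frac{e^{s_0y}-e^{sy}}{s_0-s}\,dy\in\mathcal L_-.$$

Fix $p>c_2$. Then $(p-s)\Psi=\varphi_-+(p-s_0)\Psi$ lies in $1+\mathcal L_-$ and has no zero in $\Re s\le c_2$. The half-line form of Wiener's lemma [11] says that such a function has its inverse in $1+\mathcal L_-$. Consequently,

$$(s\Psi)^{\pm1}\in\mathcal M,\qquad(s^dR)^{\pm1}\in\mathcal M.$$

By the properties listed after (5), these functions are also bounded on the strip $c_1\le\Re s\le c_2$.

### B. Two Coupled Equations

Put $a=A/\Psi$ and $b=D/\Phi$. By (4) and (5), $\hat Y=wa/\Phi-e^{-sL}b/\Psi$ and $sD=(h-1)b/\Psi$. Together with (3), these give

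$$\frac as-\frac{hb}{sR}=\frac{\Phi}{sw}\big(\hat Y-se^{-sL}D\big),\qquad hRa-b=\Psi e^{sK}\hat B.\tag{13}$$

We have $sD\in\mathcal M_+$, and hence $sb\in\mathcal M_+$. Also, $a=(p-s)E$ with $E\in\mathcal L_-$, so (12) gives $\tilde a:=(a-a(0))/s\in\mathcal L_-$. The first right-hand side in (13) lies in $\mathcal M_+$, and the second lies in $\mathcal L_-$. Therefore

$$\tilde a=\Big[\frac{hb}{sR}\Big]_-,\qquad b=[hRa]_+,\tag{14}$$

and

$$\Psi e^{sK}\hat B=[hRa]_-.\tag{15}$$

### C. Uniqueness

**Lemma 2.** Suppose that $\tilde a\in\mathcal L_-$, $a=s\tilde a$, and $sb\in\mathcal M_+$ satisfy (14). Then $a=0$.

*Proof.* We build an invariant complex measure from $(a,b)$. Within this proof, define

$$A=\Psi a,\quad D=\Phi b,\quad \hat Y=\frac{swA-se^{-sL}D}{s\Phi\Psi},\quad\hat V=\hat f\hat Y,\quad\hat B=\hat V+se^{-sK}D.$$

Then $A\in\mathcal L_-$, $A(0)=0$, and $sD\in\mathcal M_+$. We also have $swA\in\mathcal M$. This is immediate for OO. For BE, $hb/R\in\mathcal L$, so (12) and (14) give $a\in\mathcal M_-$, and hence $sA\in\mathcal M$. Thus $\hat Y,\hat V,\hat B$ are transforms of measures $Y,V,B$, and $V$ has a density $v$. The identities (3) and (13) hold by algebra.

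By (13) and (14), $Y$ is supported on $[0,\infty)$ and $B$ on $(-\infty,K]$. The first identity in (3) then confines $Y$ to $[0,\max(L,M)]$. So $Y$ is a finite measure, and $v=f*Y$ is integrable, vanishes on $(-\infty,0)$, and has the same total mass as $Y$. Since $B-V$ is supported on $[K,\infty)$, $B$ consists of the density $v$ on $(0,K)$ and an atom at $K$.

Let $\zeta$ be the function on $(-\infty,0)$ whose transform is $A$. Restricting the first identity in (3) to $x<0$ gives

$$\zeta'(x)=v(x+M)\quad\text{(BE)},\qquad \zeta(x)-\zeta(x-M)=Mv(x+M)\quad\text{(OO)}.$$

On $(-\infty,-M)$, $\zeta$ is therefore constant or periodic. As $e^{-c_2x}\zeta$ is integrable, $\zeta$ vanishes there. It follows that $A$ is obtained from $B$ by (2). The first identity in (3) now says that $Y$ is the image of $B$ under $x\mapsto x-P(x)$.

Hence $B$, $Y$, and $V$ have equal total masses, and the atom of $B$ is $\int_K^\infty v$. So $B$ is invariant for (1). By Section IV-A, it is a multiple of the limiting distribution. That distribution has $A(0)>0$, whereas here $A(0)=0$. The multiple is therefore zero, and $A=a=0$. ∎

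### D. The Fredholm Equation

In cases (a) and (b), $h(s)/s$ is absolutely integrable on the lines $\Re s=c_1,c_2$. For $E\in\mathcal L$ with $E=O(|h|)$, Fourier inversion thus gives

$$[E]_+(u)=\frac1{2\pi\mathrm j}\int_{\mathcal C_2}\frac{E(s)\,ds}{u-s},\qquad [E]_-(z)=\frac1{2\pi\mathrm j}\int_{\mathcal C_2}\frac{E(s)\,ds}{s-z},\tag{16}$$

for $\Re z<c_2<\Re u$. This applies to both brackets in (14).

For $E=hRa$, we may move the line to $\Re s=c_1$, provided $\Re z<c_1$. In case (b), the first integral can be bent further onto $\mathcal C_1$, because $hR=O(|s|^{-m-d}e^{L\Re s})$ for $\Re s\le c_1$ and $|\Im s|\ge1$. After deformation, the first formula holds for $u\in\mathcal C_2$ by continuity. These steps use only that $a$ is a constant plus $s$ times an element of $\mathcal L_-$.

Put $\alpha=s^{1-d}a$ on $\mathcal C_1$ and $\beta=ub$ on $\mathcal C_2$. Both are bounded, since $sD$ is bounded, $A$ is bounded for OO, and $sA$ is bounded for BE. Let

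$$\rho_1(s)=\frac{s^dh(s)R(s)}{2\pi\mathrm j},\qquad\rho_2(u)=\frac{h(u)}{2\pi\mathrm j\,u^dR(u)},$$

$$k_1(u,s)=\frac1s+\frac1{u-s},\qquad k_2(z,u)=\frac{(z/u)^{2-d}}{u-z}=\frac1{u-z}-\frac{2-d}{u}.$$

Let $\mathcal K_i$ denote integration over $\mathcal C_i$ against $k_i\rho_i$. Then (14) becomes

$$\beta=\mathcal K_1\alpha,\qquad\alpha(z)=a(0)z^{1-d}+(\mathcal K_2\beta)(z).\tag{17}$$

The second equation holds for every $z\neq0$ with $\Re z<c_2$.

Let $\mathcal H_i=L^2(\mathcal C_i,q_i|ds|)$, with the following integrable weights.

- In case (a), take $q_i=|\rho_i|^2$. These are integrable by Plancherel's theorem, since $\rho_i=O(|h|)$. Each $k_i$ is square integrable in its second variable, uniformly in the first.
- In case (b), take $q_1=|\rho_1|$ and $q_2=|\rho_2/u|$. Here $q_1$ decays exponentially, $k_1$ is bounded, and $|k_2(z,u)|\le C|z|/|u|$.

In both cases,

$$\iint|k_1\rho_1|^2\frac{q_2}{q_1}<\infty,\qquad\iint|k_2\rho_2|^2\frac{q_1}{q_2}<\infty.$$

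So $\mathcal K_1:\mathcal H_1\to\mathcal H_2$ and $\mathcal K_2:\mathcal H_2\to\mathcal H_1$ are Hilbert–Schmidt, and $\mathcal K=\mathcal K_2\mathcal K_1$ is trace class.

We claim that $\det(I-\mathcal K)\ne0$. Let $\alpha^\circ=\mathcal K\alpha^\circ$ in $\mathcal H_1$, and put

$$\beta^\circ(u)=(\mathcal K_1\alpha^\circ)(u)=\text{const}+\int_{\mathcal C_1}\frac{\rho_1(s)\alpha^\circ(s)}{u-s}\,ds.$$

We have $\rho_1\alpha^\circ\in L^2$ in case (a), and $\rho_1\alpha^\circ\in L^1$ in case (b). The last integral is therefore the transform of $e^{c_1x}$ times a function on $(0,\infty)$ that is square integrable or bounded, respectively. Since $c_1<c_2$, this gives $\beta^\circ\in\mathcal M_+$.

Set $b^\circ=\beta^\circ/s$ and $a^\circ=s[hb^\circ/(sR)]_-$. By (16), $s^{1-d}a^\circ=\mathcal K_2\beta^\circ=\alpha^\circ$ on $\mathcal C_1$. The contour deformation above then gives $b^\circ=[hRa^\circ]_+$. Lemma 2 yields $\alpha^\circ=0$, which proves the claim.

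### E. The Series

Put

$$\mu_1(ds)=s\,\omega_1(ds),\qquad\mu_2(du)=\frac{\omega_2(du)}{u},\qquad k(z,s)=\int_{\mathcal C_2}\frac{\mu_2(du)}{(u-z)(u-s)}.$$

After cancelling the factors $z^{2-d}$, (17) reads

$$\frac{a(z)}z=\frac{a(0)}z+\int_{\mathcal C_1}k(z,s)\,\frac{a(s)}s\,\mu_1(ds).$$

Since $\det(I-\mathcal K)\ne0$, Fredholm's solution formula [12, Chs. 3 and 5] gives

$$\det(I-\mathcal K)\,\frac{a(z)}{z\,a(0)}=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\mathcal C_1^n}\det\begin{bmatrix}1/z&k(z,s_l)\\1/s_i&k(s_i,s_l)\end{bmatrix}_{i,l=1}^n d\mu_1^{\otimes n}.$$

Insert the definition of $k$ in each column and antisymmetrize in $u_1,\dots,u_n$. The determinant becomes

$$\frac1{n!}\int_{\mathcal C_2^n}\Delta_n\,\det\begin{bmatrix}1/z&1/(u_l-z)\\1/s_i&1/(u_l-s_i)\end{bmatrix}d\mu_2^{\otimes n}.$$

Up to the sign of its first column, the last matrix is a Cauchy matrix with the additional nodes $z$ and $0$. Its determinant equals

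$$\frac{\Delta_n}{z}\prod_{l=1}^n\frac{u_l(s_l-z)}{s_l(u_l-z)}.\tag{18}$$

Comparing with (10), we obtain $a=\gamma\tau$ with $\gamma=a(0)/\det(I-\mathcal K)$.

For fixed $z$, each factor of the product in (18) is bounded by a constant $C_z$. Moreover, $\Delta_n^2\,d\mu_1^{\otimes n}d\mu_2^{\otimes n}$ is the product of the $n\times n$ determinants of the kernels of $\mathcal K_1$ and $\mathcal K_2$. The Cauchy–Schwarz inequality therefore bounds the $n$th term of (10), with absolute values inside the integrals, by

$$C_z^n\,\|\Lambda^n\mathcal K_1\|_{\rm HS}\,\|\Lambda^n\mathcal K_2\|_{\rm HS}\le\frac{\big(C_z\|\mathcal K_1\|_{\rm HS}\|\mathcal K_2\|_{\rm HS}\big)^n}{n!},$$

where $\Lambda^n$ is the $n$th exterior power. This proves absolute convergence. Passing from $K_0$ to $K\ge K_0$ multiplies $|\omega_1|\otimes|\omega_2|$ by at most $e^{-(c_2-c_1)(K-K_0)}$, which proves part 2.

By (15) and (16), $\Psi(z)e^{zK}\hat B(z)=\gamma T(z)$. At $z=0$, this gives $\gamma T(0)=\Psi(0)\neq0$. The first two formulas in (11) follow. For the third, let $z\to-\infty$ along the real axis. Then $e^{zK}\hat B(z)\to\mathbb P(B=K)$ and $z\Psi(z)\to-1$. Also, $zT(z)\to-\int\tau\,d\omega_1$ by dominated convergence, because $hRa=O(|h/s|)$ on $\Re s=c_1$. This proves part 1.

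For part 3, let $\Pi$ and $\Pi_N$ be the limiting distributions for $f$ and $f_N$. By Doeblin's condition, some $n$-step kernel for $f$ contracts measures of mass zero by a factor $1-\eta<1$. Hence

$$\|\Pi-\Pi_N\|\le(1-\eta)\|\Pi-\Pi_N\|+n\|f-f_N\|_1,$$

which gives the stated error bound. ∎

## Appendix D: Proof of Theorem 3 (Optimal Operation of a Large Buffer)

Write $r'=r'(\bar X)$, $P=P(B)$, and $\ell(p)=r(\bar X)+r'(p-\bar X)-r(p)$. Differentiation shows that $r$ is convex up to some point $p_1$ and strictly concave beyond it. Since $r(0)=0$, the hypothesis forces $\bar X>p_1$ and $\ell(0)>0$. Thus $\ell(p)>0$ for all $p\ge0$ other than $\bar X$, and $\ell(p)\to\infty$ as $p\to\infty$.

It follows that $\kappa>r'$, because $\kappa-r'$ equals $\ell(0)/\bar X$ for OO and $\mathbb E[\ell(\bar X-H)]/\mathbb E[H]$ for BE. The excess outage probability is

$$\mathcal E:=P_{\rm out}-1+r(\bar X)=\mathbb E[\ell(P)]+r'D(0).\tag{19}$$

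### A. The Cost of a Shortage

Suppose $K\to\infty$ and $M\to\bar X$. We claim that

$$\mathcal E=r(\bar X)-r(M)+(\kappa+o(1))A(0).\tag{20}$$

For OO, this follows from Proposition 1.

For BE, every slot with $B<M$ empties the buffer. The successive positive shortages $M-P$ are therefore i.i.d. copies of a variable $H_K$, the first shortage after an empty buffer. By the renewal-reward theorem,

$$\frac{\mathbb E[r(M)-r(P)]}{A(0)}=\frac{\mathbb E[r(M)-r(M-H_K)]}{\mathbb E[H_K]}.$$

The centered walk first becomes negative at an almost surely finite time, and it almost surely never returns exactly to zero. Using the same harvests for all $K$ therefore gives $H_K\to H$ almost surely. Bounded convergence proves (20).

### B. The Mean Shortage

Let $M=\bar X+\sigma^2y_K/(2K)$ with $y_K\to y\in\mathbb R$. Put $s=z/K$ for a fixed imaginary $z\ne0$. Then

$$K\,\frac{1-h(s)}s\to-\frac{\sigma^2}2(y+z),\qquad w(s)A(s)=(1+o(1))A(0).$$

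Since $V\le K+X$, every $\eta>0$ satisfies

$$|D(s)-D(0)|\le\eta|z|D(0)+2\,\mathbb E[X-\eta K]^+.$$

The last term is $o(1/K)$, because $X$ has finite variance. Hence $KD(s)=(1+o(1))KD(0)+o(1)$.

Take $z=\mathrm j\pi$ in (4). As $e^{-sL}\to-1$ and $|\hat Y(s)|\le1$, the quantity $K(A(0)+D(0))$ is bounded. Pass to a subsequence along which $KA(0)\to A_*$, $KD(0)\to D_*$, and $Y/K$ converges in law to a variable $Z$ in $[0,1]$. Then (4) gives

$$\frac{\sigma^2}2(y+z)\hat Z(z)=A_*-D_*e^{-z}.$$

Both sides are entire, so this holds for all $z$. If $y\ne0$, evaluate at $z=0$ and $z=-y$. If $y=0$, compare the values and derivatives at $z=0$. In both cases, $A_*=\sigma^2\psi(y)/2$. By (20),

$$K\mathcal E\to\frac{\sigma^2}2\big(\kappa\psi(y)-r'y\big).\tag{21}$$

### C. Optimization

Let $M=M_K$ be optimal up to $o(1/K)$. Comparison with $M=\bar X$ in (21) gives $\mathcal E=O(1/K)$. By (19), $P\to\bar X$ in probability.

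This forces $M_K\to\bar X$. For OO, the reason is that $P\in\{0,M_K\}$. For BE, $P\le M_K$ gives $\liminf M_K\ge\bar X$. Suppose that $M_K\ge\bar X+\eta$ along a subsequence, for some $\eta>0$. Then the buffer is emptied with probability tending to one, and the next power is $\min(X,M_K)$. This does not concentrate at $\bar X$, a contradiction.

Now $A(0)\ge[M_K-\bar X]^+$ and $0<r'<\kappa$. So (20) gives $\mathcal E\ge c\,|M_K-\bar X|$ for some $c>0$ and all large $K$. Hence $y_K$ is bounded. By (21), each of its limit points minimizes $\kappa\psi(y)-r'y$.

The function $\psi(y)=\frac y2+\frac y2\coth\frac y2$ is strictly convex. Its derivative increases from $0$ to $1$, with $\psi'(0)=1/2$. The minimizer is therefore unique and has the sign of $2r'-\kappa$. Since $\psi>0$, the minimum is strictly increasing in $\kappa$. All assertions follow. ∎
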